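\documentclass[letterpaper,12pt,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=$(\roman*)$}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\cl}{cl}

\title{Strategically Reducible Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feffer and Tokarski (2026) prove that agents can carry their understanding of equilibrium from one mechanism to another if the two are \emph{strategically analogous}. This paper replaces that sufficient condition by a weaker one, \emph{strategic reduction}, and shows that it is also necessary. No correspondence between actions is assumed: if each equilibrium can be transferred in some way, then a single belief-free translation of actions transfers all of them. Necessity holds for finite mechanisms, bounded continuous mechanisms, and first-price, second-price, and all-pay auctions, and it fails for general measurable mechanisms. We then prove a converse to the theorem of Feffer and Tokarski. For compact mechanisms without unused or redundant actions, transfer in both directions forces strategic analogy on all strict best responses. Applications include auctions with entry costs, output pricing, and a converse to payoff equivalence.
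\end{abstract}

\section{Introduction}

A bidder who has mastered the first-price auction has little to learn if the seller starts offering the good in two varieties and asks each bidder to name one with her bid. She should name the variety she prefers, and bid as she would for a single good of that value. Yet the new auction is not a relabeling of the old one. It has extra actions, and the counterpart of an old bid depends on who places it.

\citet{FT}, henceforth FT, give a model of this kind of learning. Agents know certain payoff comparisons in a familiar mechanism and use analogies to derive comparisons in a new one. The main theorem of FT, their Theorem~2, says that common knowledge of equilibrium transfers between \emph{strategically analogous} mechanisms, whose payoffs agree up to positive affine maps once actions and types are bijectively relabeled. The condition is only sufficient. It misses the example above, and a proof that two mechanisms are not analogous leaves open whether understanding can pass between them in some other way.

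Our first contribution is to characterize transfer. We say that the new mechanism \emph{reduces} to the familiar one if familiar actions can be translated so that best responses keep their payoffs and deviations yield no new payoffs. The translation may be random and may depend on the agent's preferences, but not on her beliefs. Theorem~\ref{th:suff} shows that reduction suffices for transfer, and contains the theorem of FT as a special case. Theorem~\ref{th:nec} shows that it is necessary in a class that includes discontinuous auctions. Its hypothesis lets the transferred equilibrium depend on beliefs in any way, so the translation has to be constructed. A counterexample shows that some restriction on the mechanisms is unavoidable.

Our second contribution is to recover strategic analogy itself from transfer in both directions. For compact mechanisms without unused or redundant actions, Theorem~\ref{th:two} shows that the translation must be a type-independent bijection, which satisfies the payoff identity of FT at every strict best response. If strict best responses are dense for every type, two-way transfer is therefore equivalent to strategic analogy. These results ask for transfer on all type spaces. For finite mechanisms with rich sets of payoff types, Theorem~\ref{th:prior} obtains the converse from finitely supported common priors alone.

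The applications revisit two negative results of FT. Under output pricing, understanding can transfer in one direction for tariffs that do not produce an analogous family. Among first- and second-price auctions with reserves or entry costs, on the other hand, two-way transfer is possible only between analogous auctions.

Section~\ref{sec:lit} reviews earlier work and Section~\ref{sec:model} sets out the model. Section~\ref{sec:red} treats transfer in one direction and Section~\ref{sec:two} transfer in both. Section~\ref{sec:disc} describes what remains open. Longer proofs are in the appendix.

\section{Related literature}\label{sec:lit}

The closest work is FT, from which we take the model of knowledge and the affine characterization of valid analogies. Their concluding discussion proposes one-directional reductions, and the treatment of dominated and redundant actions, as directions for further research. We derive the form such a reduction must take from the requirement that understanding transfer.

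A second literature studies games with common action sets and asks which changes of payoffs preserve behavior. \citet{MV} consider preferences over mixed strategies. \citet{MU} characterize best-response equivalence using Farkas' lemma, a technique we borrow in Proposition~\ref{prop:finite}. \citet{TC} show that a separable payoff transformation preserving the equilibria of every game must be positive affine. In these papers the correspondence between actions is given. We fix two mechanisms with unrelated action sets and obtain the correspondence by varying beliefs.

In this respect our problem mirrors the comparison of information structures. \citet{Gossner} varies the game and deduces that one information structure can be reproduced from another, whereas we vary information and deduce that one game can be reproduced in another. The idea that a requirement imposed on all type spaces has belief-free consequences is due to \citet{BM}. Our proofs also use the link between rationalizability and equilibrium on type spaces \citep{BD87}, the universal type space \citep{MZ,BD93,HS}, and the theorem of \citet{FH} on self-maps of compact metric spaces.

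\section{Model}\label{sec:model}

\subsection{Mechanisms and type spaces}

There is a finite set of agents. Agent $i$ has a space $\T_i$ of payoff types, each of which determines her Bernoulli utility over outcomes. A mechanism $X$ has an action space $\A=\prod_i\A_i$ and assigns a lottery over outcomes to each action profile. We write $U_i^X[t_i,A]$ for the expected utility of $t_i$ under $A\in\Delta(\A)$. Spaces are standard Borel, and maps are Borel unless stated otherwise. As in FT, we admit only lotteries under which utilities are integrable. A mechanism is \emph{finite} if its action spaces are finite.

Throughout, $X$ is the familiar mechanism and $X'$, with action space $\A'$, is the new one. A \emph{type map} is a profile of maps $\tau_i:\T_i\to\T_i$, not necessarily bijective. An agent of payoff type $t_i$ in $X'$ draws on the situation of $\tau_i(t_i)$ in $X$. By Corollary~1 of FT, the mechanisms are \textbf{strategically analogous} if and only if there are a bijective type map, bijections $\alpha_i:\A_i\to\A_i'$, and numbers $\kappa_i(t_i)>0$ and $\lambda_i(t_i)$ such that
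\begin{equation}\label{eq:FT}
U_i^{X'}[t_i,\alpha(a)]=\kappa_i(t_i)\,U_i^X[\tau_i(t_i),a]+\lambda_i(t_i)
\end{equation}
for all $i$, $t_i$, and $a$. They are \textbf{strategically equivalent} if this holds with $\tau$ the identity, $\kappa\equiv1$, and $\lambda\equiv0$.

A \emph{type space} consists of spaces $\Theta_i$ in which each type $\theta_i$ carries a payoff type $t_i(\theta_i)$ and a belief in $\Delta(\Theta_{-i})$. Type $\theta_i$ has the preferences of $t_i(\theta_i)$ in $X'$ and those of $\tau_i(t_i(\theta_i))$ in $X$. An \emph{equilibrium} assigns each type a lottery over actions that is optimal given her belief. FT study the case in which $\Theta_i=\T_i$ and beliefs are the conditionals of a prior $F$. For bijective $\tau$, playing $X$ on this type space amounts to playing it under the prior $\tau_\#F$.

\subsection{Knowledge transfer}

A \emph{comparison} states that a type $\theta_i$ weakly prefers one distribution of action profiles to another in a given mechanism. For an equilibrium $\sigma$, let $K(\sigma)$ be the set of comparisons saying that each type weakly prefers her equilibrium play to each mixed deviation.

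An \emph{analogy set along $\tau$} is a family $\LL$ of sets $\LL_i(t_i)\subseteq\Delta(\A)\times\Delta(\A')$. Agents first extend each $\LL_i(t_i)$ by taking mixtures of its pairs. Suppose $(A,A')$ and $(B,B')$ lie in the extension and $t_i(\theta_i)=t_i$. Then from the comparison ``$\theta_i$ weakly prefers $A$ to $B$ in $X$'' they infer ``$\theta_i$ weakly prefers $A'$ to $B'$ in $X'$,'' and conversely. Let $\cl_\LL K$ be the smallest superset of $K$ closed under these inferences. The set $\LL$ is \emph{valid} if true comparisons lead only to true comparisons.

\begin{fact}[FT, Proposition 1]\label{fact:valid}
An analogy set along $\tau$ is valid if and only if there are numbers $\kappa_i(t_i)>0$ and $\lambda_i(t_i)$ such that $U_i^{X'}[t_i,A']=\kappa_i(t_i)U_i^X[\tau_i(t_i),A]+\lambda_i(t_i)$ for all $(A,A')\in\LL_i(t_i)$.
\end{fact}

We call $(\kappa,\lambda)$ a \emph{normalization}. It need not be measurable. The \emph{normalized payoffs} are
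\[
u_i(t_i,A):=U_i^X[\tau_i(t_i),A],\qquad
u_i'(t_i,A'):=\frac{U_i^{X'}[t_i,A']-\lambda_i(t_i)}{\kappa_i(t_i)}.
\]
We write $u_i(t_i,A_i,\mu)$ for the payoff from the lottery $A_i$ when the opponents' play is described by $\mu$, and likewise for $u_i'$.

In FT, an equilibrium $\sigma$ is commonly known if $K(\sigma)$ is contained in every set of comparisons that any agent might attribute to any agent. Reasoning according to $\LL$ is commonly known if all those sets are closed under inference. The two assumptions therefore guarantee common knowledge of an equilibrium $\sigma'$ of $X'$ exactly when
\begin{equation}\label{eq:transfer}
K(\sigma')\subseteq\cl_\LL K(\sigma).
\end{equation}
For necessity, let every agent be known to be aware of exactly $\cl_\LL K(\sigma)$.

\begin{definition}
A valid analogy set $\LL$ \textbf{transfers understanding} from $X$ to $X'$ if, for every type space and every equilibrium $\sigma$ of $X$, some equilibrium $\sigma'$ of $X'$ satisfies \eqref{eq:transfer}.
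\end{definition}

The analogy set is fixed before beliefs are specified. No relation between the actions used in $\sigma$ and $\sigma'$ is imposed.

\begin{lemma}\label{lem:pay}
If $\LL$ is valid and \eqref{eq:transfer} holds, then every type has the same normalized payoff under $\sigma'$ as under $\sigma$. Any normalized payoff she can get by deviating from $\sigma'$ can also be obtained by deviating from $\sigma$.
\end{lemma}

\begin{proof}
The two members of each pair in $\LL$ have equal normalized payoffs, and mixing preserves this. So an inference changes neither the type nor the normalized payoff on either side of a comparison. Each comparison in $K(\sigma')$ thus shares these data with one in $K(\sigma)$.
\end{proof}

\begin{remark}
The analogy set in Theorem~2 of FT runs along a type map, but their general definition also allows links to other types and mechanisms. With such links unrestricted, transfer becomes vacuous. Suppose each agent has a type with a strictly unprofitable deviation from $\sigma$. Take any $r\in K(\sigma)$ and any true comparison $r'$ of the same agent in $X'$, both strict or both ties. Introduce a fresh relabeled copy of $X$, and link the two sides of $r$ in that copy to the two sides of $r$ in $X$ and of $r'$ in $X'$. The set of all these links is valid by Proposition~1 of FT, and it yields every true comparison in $X'$, whatever $X'$ is.
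\end{remark}

\section{Strategic reduction}\label{sec:red}

A \emph{plan} is a pair $z_i=(t_i,a_i)\in\T_i\times\A_i$. It is \emph{rationalizable} if a type $\theta_i$ with $t_i(\theta_i)=t_i$ plays $a_i$ in a pure equilibrium of $X$ on some type space. Let $R_i$ be the set of rationalizable plans. A \emph{conjecture} of agent $i$ is a distribution $\mu$ over her opponents' plans that is concentrated on $R_{-i}$.

A \emph{translation} is a profile of universally measurable maps $\phi_i:\T_i\times\A_i\to\Delta(\A_i')$. Drawing plans from $\mu$ and translating them independently gives a distribution $\phi\mu\in\Delta(\A'_{-i})$.

\begin{definition}\label{def:red}
$X'$ \textbf{reduces} to $X$ along $\tau$ if there are a normalization and a translation $\phi$ with the following properties. Whenever $\mu$ is a conjecture and $a_i$ maximizes $u_i(t_i,\cdot,\mu)$,
\begin{enumerate}[label=\textup{(R\arabic*)}]
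\item $u_i'(t_i,\phi_i(t_i,a_i),\phi\mu)=u_i(t_i,a_i,\mu)$;
\item for each $A_i'\in\Delta(\A_i')$ there is $A_i\in\Delta(\A_i)$ with $u_i'(t_i,A_i',\phi\mu)=u_i(t_i,A_i,\mu)$.
\end{enumerate}
\end{definition}

Together, the two conditions make $\phi_i(t_i,a_i)$ a best response to $\phi\mu$.

\begin{example}
Each of at least two bidders has values $t_i=(t_i^1,t_i^2)\in\mathbb R^2$ for two varieties of a good. Let $X$ be the first-price auction for variety 1, with bids in $\mathbb R_+$. In $X'$, each bid also names the variety the bidder receives if she wins. Set $\tau_i(t_i)=(\max\{t_i^1,t_i^2\},t_i^2)$, $\kappa\equiv1$, and $\lambda\equiv0$, and let $\phi_i$ attach a favorite variety to each bid. Then (R1) holds. So does (R2), because naming the other variety cannot raise a payoff and lotteries over bids in $X$ attain every payoff below the best one. The auctions are not strategically analogous: $X'$ has distinct actions that affect all opponents identically, and $X$ has none.
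\end{example}

\begin{theorem}\label{th:suff}
Suppose $X'$ reduces to $X$ along $\tau$ through $\phi$. There is a valid analogy set $\LL$ along $\tau$ such that, for every type space and every equilibrium $\sigma$ of $X$:
\begin{enumerate}
\item the profile $\sigma_i'(\theta_i):=\int\phi_i(t_i(\theta_i),a_i)\,\sigma_i(\theta_i)(da_i)$ is an equilibrium of $X'$;
\item \eqref{eq:transfer} holds, so $\sigma'$ is commonly known whenever $\sigma$ and reasoning according to $\LL$ are.
\end{enumerate}
\end{theorem}

If \eqref{eq:FT} holds, we can take $\phi_i(t_i,a_i)=\alpha_i(a_i)$ and match each $A_i'$ with its preimage under $\alpha_i$. The set $\LL$ built in the proof then consists of mixtures of the analogies used by FT, and we recover their Theorem~2.

For necessity we use a condition that allows for the discontinuities caused by ties.

\begin{definition}\label{def:regular}
A mechanism is \textbf{regular} if each type's payoff is bounded above, and is bounded for each fixed own action, and if for each agent $i$ one of the following holds for all the functions $a_i\mapsto U_i[t_i,a_i\otimes\pi]$ with $t_i\in\T_i$ and $\pi\in\Delta(\A_{-i})$:
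\begin{enumerate}[label=\textup{(\alph*)}]
\item $\A_i$ is Polish and the function is continuous;
\item $\A_i$ consists of a real interval and finitely many other actions, and at each interior point of the interval the function has one-sided limits and takes a value between them.
\end{enumerate}
\end{definition}

Finite mechanisms are regular, as are mechanisms on Polish action spaces with bounded payoffs that are continuous in one's own action. First-price, second-price, and all-pay auctions satisfy (b), with or without reserves and entry costs. The reason is that at a given bid, the gain from winning a tie is the same at every tied profile.

\begin{theorem}\label{th:nec}
Let $X$ and $X'$ be regular. If a valid analogy set along $\tau$ transfers understanding from $X$ to $X'$, then $X'$ reduces to $X$ along $\tau$, with the same normalization. If both mechanisms are finite, the translation can be chosen Borel.
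\end{theorem}

The profile $\sigma'$ in Theorem~\ref{th:suff} is universally measurable, and it is Borel if $\phi$ is Borel or the type space is countable. Transfer and reduction are thus exactly equivalent for finite mechanisms. For other regular mechanisms, they are equivalent up to the distinction between Borel and universally measurable strategies.

To see why a translation exists, consider all the beliefs at which a given action is optimal in $X$. On this set the agent's best payoff is affine in her belief. By Lemma~\ref{lem:pay}, the same is true in $X'$, so she would gain nothing there from learning which of these beliefs is correct. An action that is optimal in $X'$ for a mixture of the beliefs is then optimal for each of them. The translation copies the play of a type who holds a sufficiently inclusive mixture.

For finite mechanisms, beliefs can be eliminated from the definition.

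\begin{proposition}\label{prop:finite}
Let $X$ and $X'$ be finite. A normalization and a translation $\phi$ form a reduction if and only if the following hold for every $i$ and $t_i$.
\begin{enumerate}
\item For each $a_i'$ there are $A_i^-,A_i^+\in\Delta(\A_i)$ such that, for all $z_{-i}=(t_{-i},a_{-i})\in R_{-i}$,
\[
u_i(t_i,A_i^-,a_{-i})\le u_i'(t_i,a_i',\phi z_{-i})\le u_i(t_i,A_i^+,a_{-i}).
\]
\item For each $a_i$ there are $k\ge0$ and $A_i\in\Delta(\A_i)$ such that, for all $z_{-i}\in R_{-i}$,
\[
u_i'(t_i,\phi_i(t_i,a_i),\phi z_{-i})\ge(1+k)\,u_i(t_i,a_i,a_{-i})-k\,u_i(t_i,A_i,a_{-i}).
\]
\end{enumerate}
\end{proposition}

Regularity of the new mechanism cannot be dropped from Theorem~\ref{th:nec}.

\begin{proposition}\label{prop:counter}
There are two-agent mechanisms with bounded payoffs, with $X$ regular, such that a valid analogy set transfers understanding from $X$ to $X'$ although $X'$ does not reduce to $X$ along any type map.
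\end{proposition}

\subsection{Application: output pricing}

In the capacity model of FT, a buyer's type is a weakly increasing concave function $w$ with $w(0)=0$. In the mechanism $X_e$, buyers request outputs $a_i\in[0,e]$, and the requests are scaled down proportionally if their sum exceeds the efficacy $e$. A buyer who receives $x$ gets $w(x)-P(x)$, where the tariff $P$ is continuous, strictly increasing, and strictly convex, with $P(0)=0$. Proposition~7 of FT says that the $X_e$ are pairwise analogous only if $P$ is a multiple of a power function. Transfer in one direction requires less.

\begin{proposition}
Let $P(x)=bx+dx^\rho$ with $b,d>0$ and $\rho>1$. Then understanding transfers from $X_e$ to $X_{e'}$ whenever $e'\ge e$.
\end{proposition}

\begin{proof}
Put $\eta=e'/e$, and translate a request $a_i$ into $\eta a_i$. This multiplies every output by $\eta$. The function $\tau_i(w)(x):=\eta^{-\rho}w(\eta x)+b(1-\eta^{1-\rho})x$ is a type because $\eta\ge1$, and
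\[
w(\eta x)-P(\eta x)=\eta^\rho\bigl[\tau_i(w)(x)-P(x)\bigr].
\]
Hence (R1) and (R2) hold with $\kappa\equiv\eta^\rho$ and $\lambda\equiv0$, and Theorem~\ref{th:suff} applies.
\end{proof}

\section{Strategic analogy}\label{sec:two}

In this section $\tau$ is bijective. We say that there is \emph{two-way transfer along $\tau$} if one valid analogy set along $\tau$ transfers understanding from each mechanism to the other.

Call a mechanism \emph{compact} if its action spaces are compact metric and each type's payoff is continuous in the action profile. An action is \emph{exposed} for a payoff type if it is her unique best response to some distribution of the opponents' actions. In a finite mechanism, this means that no lottery over her other actions always does at least as well.

\begin{definition}
A mechanism is \textbf{nonredundant} if, for every agent $j$, action $a_j$, and lottery $A_j\ne\delta_{a_j}$, replacing $a_j$ by $A_j$ changes the payoff that some type of some other agent gets from one of her exposed actions, for some actions of the remaining agents.
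\end{definition}

\begin{theorem}\label{th:two}
Let $X$ and $X'$ be compact and nonredundant, and suppose that in each of them every action belongs to some rationalizable plan. There is two-way transfer along $\tau$ if and only if there are a normalization and homeomorphisms $\alpha_i:\A_i\to\A_i'$ such that, for all $i$, $t_i$, and $\mu\in\Delta(\A_{-i})$:
\begin{enumerate}
\item $\alpha_i$ maps the maximizers of $u_i(t_i,\cdot,\mu)$ onto those of $u_i'(t_i,\cdot,\alpha_\#\mu)$;
\item these two functions have the same maximum and the same minimum.
\end{enumerate}
In that case \eqref{eq:FT} holds whenever $a_i$ is a limit of actions exposed for $\tau_i(t_i)$. In particular, if the exposed actions of each type are dense in $\A_i$, two-way transfer along $\tau$ is equivalent to strategic analogy with type map $\tau$.
\end{theorem}

One cannot expect \eqref{eq:FT} at all actions in general. Conditions $(i)$ and $(ii)$ survive a small change in a type's payoffs from an action of a finite mechanism that is never her best or her worst.

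The proof measures the distance between two lotteries by their effect on the opponents' best payoffs. A reduction cannot shrink this distance. With reductions in both directions, compactness forces each to be a surjective isometry, and nonredundancy then forces it to carry pure actions to pure actions.

\subsection{Common priors}

We now show that the converse does not rely on heterogeneous priors, or on types who differ only in their beliefs. A \emph{finite prior} is a finitely supported $F\in\Delta(\prod_i\T_i)$. It defines a type space on the payoff types of positive probability. A \emph{strict equilibrium} is an equilibrium under a finite prior in which each of these types has a unique best response.

\begin{theorem}\label{th:prior}
Let each $\T_i$ be a Polish space without isolated points. Let $X$ and $X'$ be finite and nonredundant, with payoffs continuous in the type, and suppose that in each of them every action is played in some strict equilibrium. If a valid analogy set along $\tau$ transfers understanding in both directions for all finite priors, then there are bijections $\alpha_i:\A_i\to\A_i'$ with the following properties.
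\begin{enumerate}
\item For all but countably many $t_i$, \eqref{eq:FT} holds whenever $a_i$ is exposed for $\tau_i(t_i)$.
\item If every action of $X$ is exposed for every type, then $X$ and $X'$ are strategically analogous through $(\alpha,\tau)$.
\end{enumerate}
\end{theorem}

No continuity of $\tau$ or of the normalization is assumed. The proof uses transfer only through the equality of equilibrium payoffs in Lemma~\ref{lem:pay}.

\subsection{Application: single-item auctions}

Suppose there are $N\ge2$ bidders with values in $\mathbb R$ and quasilinear utility for one good. Different auctions can give the same equilibrium payoffs for a large class of independent priors \citep{Myerson}. Theorem~\ref{th:prior} limits this possibility once all finite priors are allowed.

\begin{corollary}
Let two finite mechanisms for this environment be nonredundant, with every action played in some strict equilibrium. If they have the same set of equilibrium interim payoff profiles for every finite prior, then they are strategically equivalent.
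\end{corollary}

\begin{proof}
The proof of Theorem~\ref{th:prior}$(i)$ applies with $\tau$ the identity, $\kappa\equiv1$, and $\lambda\equiv0$. Each action is exposed for a nonempty open set of values. Both sides of \eqref{eq:FT} are affine in the value, so they agree at every value.
\end{proof}

For example, the hypotheses hold in the two-bidder first-price auction with bids $0,1,\dots,\bar b$, where $\bar b\ge1$, uniform tie-breaking, and an option to abstain. Two bidders with value $b+1$ bid $b$ in a strict equilibrium, and two with value $-1$ abstain. The winning probabilities of these bids distinguish each opposing action from every other lottery.

Auctions with a continuum of bids lie outside Theorems~\ref{th:two} and~\ref{th:prior}, but Theorem~\ref{th:nec} applies to them. Following FT, let $k\mathrm{PA}(r)$ be the $k$th-price auction with reserve $r\ge0$. Let $k\mathrm{EC}(c)$ be the one with reserve zero in which every participant also pays $c>0$. Bidders may abstain, and ties are broken uniformly.

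\begin{proposition}\label{prop:auctions}
Let $X$ and $X'$ each be of the form $k\mathrm{PA}(r)$ or $k\mathrm{EC}(c)$ with $k\in\{1,2\}$. There is two-way transfer along some bijective type map if and only if $X$ and $X'$ are strategically analogous.
\end{proposition}

FT show that introducing an entry cost destroys strategic analogy. The proposition shows that it also rules out two-way transfer by any other valid analogy set along a bijective type map.

\section{Discussion}\label{sec:disc}

Strategic reduction characterizes transfer in one direction, and transfer in both directions leads back to strategic analogy. In particular, the requirement in FT that actions be relabeled bijectively, and independently of types and beliefs, can be derived rather than assumed.

Some questions remain open. Theorem~\ref{th:two} assumes compactness, and among discontinuous mechanisms we classify only those in Proposition~\ref{prop:auctions}. We do not treat $k$th-price auctions with $k\ge3$. We also do not know whether common priors on payoff types suffice for the converse when action spaces are infinite, or whether the translation in Theorem~\ref{th:nec} can always be chosen Borel.

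\appendix
\section{Omitted proofs}

\subsection{Proof of Theorem \ref{th:suff}}

For each conjecture and best response as in Definition~\ref{def:red}, put into $\LL_i(t_i)$ the pair of action distributions in (R1) and, for each $A_i'$, one pair as in (R2). This set is valid by Fact~\ref{fact:valid}.

Fix an equilibrium $\sigma$. Let $\tilde\Theta_i$ be the Borel set of pairs $(\theta_i,a_i)$ such that $a_i$ gives $\theta_i$ her equilibrium payoff. The lottery $\sigma_i(\theta_i)$ is concentrated on such actions. Give $(\theta_i,a_i)$ the payoff type of $\theta_i$, and the belief on $\tilde\Theta_{-i}$ induced by the belief of $\theta_i$ and by $\sigma_{-i}$. Playing the second coordinate is a pure equilibrium on this type space. Hence the distribution $\mu$ of opposing plans that $\theta_i$ expects under $\sigma$ is a conjecture.

Under $\sigma'$, type $\theta_i$ faces $\phi\mu$. Integrating (R1) against $\sigma_i(\theta_i)$ shows that her normalized payoff is the same as under $\sigma$. By (R2), no deviation gives more. This proves $(i)$.

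The same mixture of the pairs from (R1) links her situation under $\sigma$ to her situation under $\sigma'$. Each deviation from $\sigma'$ is linked by (R2) to a deviation from $\sigma$. So each comparison in $K(\sigma')$ follows from one in $K(\sigma)$ by a single inference, which proves $(ii)$. \qed

\subsection{Proof of Theorem \ref{th:nec}}

We use two standard results.

\emph{Universal type space} \citep{MZ,BD93,HS}. For standard Borel spaces $Z_i$, there are standard Borel spaces $H_i$ with Borel isomorphisms $H_i\cong Z_i\times\Delta(H_{-i})$. Every type space whose types carry labels in $Z_i$ admits Borel maps into the $H_i$ that preserve labels and beliefs.

\emph{Jankov--von Neumann selection} \citep[Theorem 18.1]{Kechris}. An analytic subset of a product of standard Borel spaces contains the graph of a universally measurable function defined on its projection, which is analytic. We also use that analytic sets are universally measurable, and that universally measurable maps are closed under composition.

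\medskip
\emph{Step 1: a type space with all beliefs about rationalizable play.}
Take $Z_i=\T_i\times\A_i$. Let $H_i^0$ consist of those $((t_i,a_i),\mu)\in H_i$ for which $a_i$ maximizes $u_i(t_i,\cdot,\mu)$ when the opponents play the actions in their labels. By regularity, the supremum of a payoff over own actions equals its supremum over a fixed countable set. Hence $H_i^0$ is Borel. Define
\[
H_i^{n+1}:=\{(z,\mu)\in H_i^n:\mu(H_{-i}^n)=1\},\qquad \Theta_i^*:=\bigcap_nH_i^n.
\]
For a plan $z=(t_i,a_i)$, let $B(z)$ be the set of $\mu\in\Delta(\Theta_{-i}^*)$ at which $a_i$ is optimal. Then $\Theta_i^*=\{(z,\mu):\mu\in B(z)\}$.

Playing the action in one's label is a pure equilibrium $\sigma$ on $\Theta^*$. By induction on $n$, every pure equilibrium on any type space maps into $\Theta^*$. Thus $R_i=\{z:B(z)\ne\varnothing\}$, an analytic set. If there are no rationalizable plans, there is nothing to prove.

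Let $\sigma'$ be an equilibrium of $X'$ on $\Theta^*$ satisfying \eqref{eq:transfer}. Write $\pi(\mu)$ for the distribution of opposing actions under $\sigma'$ and the belief $\mu$. Lemma~\ref{lem:pay} gives
\begin{equation}\label{eq:value}
\max_{a_i'}u_i'(t_i,a_i',\pi(\mu))=u_i(t_i,a_i,\mu)\qquad\text{for all }\mu\in B(z).
\end{equation}

\emph{Step 2: mixing beliefs.}
Let $D(z,\mu)$ be the set of actions of $X'$ that are suboptimal for $t_i$ against $\pi(\mu)$. If $\mu_n\in B(z)$ and the positive weights $w_n$ sum to one, then $\sum_nw_n\mu_n\in B(z)$ and
\begin{equation}\label{eq:pool}
D\Bigl(z,\sum_nw_n\mu_n\Bigr)=\bigcup_nD(z,\mu_n).
\end{equation}
Indeed, by \eqref{eq:value}, the loss from $a_i'$ at $\mu\in B(z)$ is $u_i(t_i,a_i,\mu)-u_i'(t_i,a_i',\pi(\mu))$. This is nonnegative, and it is the integral of a bounded function against $\mu$. So it vanishes at the mixture exactly when it vanishes at every $\mu_n$.

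\medskip
\emph{Step 3: one belief that rules out every suboptimal action.}
Put $D(z):=\bigcup_{\mu\in B(z)}D(z,\mu)$. We construct a universally measurable map $\mu^*$ on $R_i$ with
\begin{equation}\label{eq:star}
\mu^*(z)\in B(z),\qquad D(z,\mu^*(z))=D(z).
\end{equation}
First select some $\mu_0(z)\in B(z)$. Let $(O_n)_{n\ge1}$ be a countable base for $\A_i'$ in case (a) of Definition~\ref{def:regular}, and for the interior of the interval in case (b). Say that $\mu$ \emph{excludes} $O_n$ if the supremum of $U_i^{X'}[t_i,a_i'\otimes\pi(\mu)]$ over $a_i'\in O_n$ is below its supremum over $\A_i'$. Both suprema can be taken over fixed countable sets, so this is a Borel condition on $(z,\mu)$.

Select $\mu_n(z)\in B(z)$ excluding $O_n$ whenever there is such a belief, and set $\mu_n(z)=\mu_0(z)$ otherwise. Let $O(z)\subseteq D(z)$ be the union of the sets so excluded. In case (a), continuity gives $O(z)=D(z)$, so by \eqref{eq:pool} we can take $\mu^*=\sum_{n\ge1}2^{-n}\mu_n$.

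In case (b), if an interior action is suboptimal at some $\mu\in B(z)$, then one of the two one-sided limits there is below the best payoff. An open interval adjacent to the action therefore lies in $O(z)$. So each point of $D(z)\setminus O(z)$ is an endpoint of a component of $O(z)$, or one of the finitely many noninterior actions.

These candidates can be listed by universally measurable functions $b_k(z)$. The component containing a rational $q$ has upper endpoint $\sup\{q'\in\mathbb Q:q'\ge q,\ [q,q']\subseteq O(z)\}$, and by compactness each such inclusion is witnessed by finitely many excluded sets. Lower endpoints are treated in the same way. We use a fixed default action wherever an endpoint is undefined or is not an action.

Apply the selection theorem to the Borel set $\{(z,b,\mu):\mu\in B(z),\ b\in D(z,\mu)\}$, and evaluate the selection at $(z,b_k(z))$, using $\mu_0(z)$ where it is undefined. This gives $\nu_k(z)\in B(z)$ at which $b_k(z)$ is suboptimal whenever $b_k(z)\in D(z)$. By \eqref{eq:pool}, a mixture of all the $\mu_n$ and $\nu_k$ with fixed positive weights satisfies \eqref{eq:star}.

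\medskip
\emph{Step 4: the translation.}
Define $\phi_i(z):=\sigma_i'(z,\mu^*(z))$ on $R_i$, and let $\phi_i$ be constant elsewhere. Since $\sigma'$ is an equilibrium, \eqref{eq:star} shows that $\phi_i(z)$ gives probability zero to $D(z)$. It is therefore optimal against $\pi(\mu)$ for every $\mu\in B(z)$.

Now let $\mu$ be a conjecture at which $a_i$ is optimal for $t_i$, and put $z=(t_i,a_i)$. Let $\tilde\mu\in\Delta(\Theta_{-i}^*)$ be the image of $\mu$ under the maps $z_j\mapsto(z_j,\mu^*(z_j))$. Then $\tilde\mu\in B(z)$ and $\pi(\tilde\mu)=\phi\mu$. Optimality of $\phi_i(z)$ and \eqref{eq:value} give (R1). Lemma~\ref{lem:pay}, applied to the type $(z,\tilde\mu)$, gives (R2).

\medskip
\emph{Step 5: finite mechanisms.}
It suffices to find a Borel $\mu^*$ satisfying \eqref{eq:star}. For each action $a_j$ played in $\sigma$, choose countably many types playing $a_j$ whose lotteries under $\sigma_j'$ are dense among those of all types playing $a_j$. Let $\rho_j(a_j)$ be a distribution on the chosen types with positive mass on each.

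Let $M(z)$ be the polytope of distributions over profiles of these actions at which the action of $z$ is optimal. Then $R_i=\{z:M(z)\neq\varnothing\}$. This set is Borel, and so is the average $m(z)$ of the vertices of $M(z)$, because both depend semialgebraically on finitely many payoffs. Define $\mu^*(z)\in B(z)$ by drawing actions from $m(z)$ and then types from the $\rho_j(a_j)$.

Suppose $\mu\in B(z)$ is supported on finitely many profiles of chosen types. Since $m(z)$ is in the relative interior of $M(z)$, we have $(\mu^*(z)-\varepsilon\mu)/(1-\varepsilon)\in B(z)$ for small $\varepsilon>0$. By \eqref{eq:pool}, $D(z,\mu)\subseteq D(z,\mu^*(z))$. For an arbitrary $\mu\in B(z)$, replace each opposing type by one of finitely many chosen types with the same action in $X$ and a nearby lottery in $X'$. The new belief is in $B(z)$, and $\pi(\mu)$ changes arbitrarily little. An action that is suboptimal stays so under a small change, and \eqref{eq:star} follows. \qed

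\subsection{Proof of Proposition \ref{prop:finite}}

Suppose $(i)$ and $(ii)$ hold. Integrating $(i)$ against a conjecture gives (R2). If $a_i$ is a best response, then (R2) gives ``$\le$'' in (R1), and integrating $(ii)$ gives ``$\ge$.''

Conversely, suppose $\phi$ is a reduction. Let $C$ be the finite set of profiles $a_{-i}$ that occur in $R_{-i}$. Fix $a_i'$, and let $h(a_{-i})$ be the supremum of $u_i'(t_i,a_i',\phi z_{-i})$ over $z_{-i}\in R_{-i}$ with actions $a_{-i}$. Applying (R2) to conjectures that nearly attain these suprema gives $m\cdot h\le\max_{A_i}u_i(t_i,A_i,m)$ for every $m\in\Delta(C)$. The minimax theorem yields $A_i^+$. The same argument with infima yields $A_i^-$.

Next fix $a_i$, and let $g(a_{-i})$ be the corresponding infimum of $u_i'(t_i,\phi_i(t_i,a_i),\phi z_{-i})-u_i(t_i,a_i,a_{-i})$. By (R1), $m\cdot g\ge0$ for every $m\in\Delta(C)$ at which $a_i$ is optimal. Farkas' lemma gives numbers $k_b\ge0$ with
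\[
g\ge\sum_{b\in\A_i}k_b\bigl[u_i(t_i,a_i,\cdot)-u_i(t_i,b,\cdot)\bigr]\quad\text{on }C.
\]
This is $(ii)$, with $k=\sum_bk_b$. \qed

\subsection{Proof of Proposition \ref{prop:counter}}

An outcome is a pair $(y,s')\in\{0,1\}\times\mathbb N^{\mathbb N}$. Agent 1 has a single payoff type, with utility $y$. Agent 2 has a type $s\in\mathbb N^{\mathbb N}$ and utility $-d(s,s')$, where $d$ is a bounded metric for the product topology. In both mechanisms agent 2 chooses $s'$. In $X$, agent 1 chooses $y$. In $X'$, she chooses $x\in\mathbb N^{\mathbb N}$, and $y=1$ exactly when $s'(n)\le x(n)$ for all large $n$.

On any type space, the only equilibrium of $X$ has $y=1$ and $s'=s$. In $X'$, let agent 2 choose $s'=s$. Let agent 1 choose as $x(n)$ the least $k$ for which she assigns probability at most $2^{-n}$ to $s(n)>k$. This strategy is Borel, and it earns $1$ by the Borel--Cantelli lemma. Equilibrium payoffs therefore agree, and every deviation payoff in $X'$ is a deviation payoff in $X$. So the set of all pairs with equal payoffs, along the identity, transfers understanding.

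A reduction along any type map carries best responses to best responses. It would make each type $s$ choose $s$ in $X'$. It would also translate the dominant action $y=1$ into one lottery $\rho$ that earns $1$ against every $s$. Choose $s(n)$ with $\rho\{x:x(n)\ge s(n)\}\le2^{-n}$. By Borel--Cantelli, $\rho$ earns $0$ against this $s$, a contradiction. \qed

\subsection{Proof of Theorem \ref{th:two}}

We keep naming types by their labels in $X'$, so that $u$ and $u'$ play symmetric roles. Write $V_i(t_i,\mu):=\max_{a_i}u_i(t_i,a_i,\mu)$, and define $V_i'$ likewise. If $a_i$ is the unique best response to $\mu$, then for every $\nu\in\Delta(\A_{-i})$ we have the envelope formula
\begin{equation}\label{eq:env}
\lim_{\varepsilon\downarrow0}\frac{V_i(t_i,(1-\varepsilon)\mu+\varepsilon\nu)-(1-\varepsilon)V_i(t_i,\mu)}{\varepsilon}=u_i(t_i,a_i,\nu).
\end{equation}
Indeed, the quotient lies between $u_i(t_i,a_i,\nu)$ and $u_i(t_i,a_i^\varepsilon,\nu)$, where $a_i^\varepsilon$ is a best response to the perturbed belief, and $a_i^\varepsilon\to a_i$ by compactness.

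\begin{lemma}\label{lem:rigid}
Let $X$ and $X'$ be compact, and suppose their nonredundancy is witnessed by types in sets $\mathcal S_i\subseteq\T_i$. Let $f_j:\A_j\to\Delta(\A_j')$ and $g_j:\A_j'\to\Delta(\A_j)$ be universally measurable, with
\[
V_i'(t_i,f\mu)=V_i(t_i,\mu),\qquad V_i(t_i,g\mu')=V_i'(t_i,\mu')
\]
for all $i$, $t_i\in\mathcal S_i$, $\mu\in\Delta(\A_{-i})$, and $\mu'\in\Delta(\A_{-i}')$. Then $f_j$ and $g_j$ are deterministic and are given by homeomorphisms $\alpha_j$ and $\beta_j$. Moreover, $\beta_j\alpha_j$ is an isometry for some compatible metric on $\A_j$.
\end{lemma}

\begin{proof}
\emph{Step 1: a distance between lotteries.}
Choose a sequence of agents and types $(i_n,t_n)$, with $t_n\in\mathcal S_{i_n}$, such that for each $i$ the corresponding pairs $(u_i(t_n,\cdot),u_i'(t_n,\cdot))$ are uniformly dense among those of $\mathcal S_i$. This is possible because $C(\A)\times C(\A')$ is separable. For $A,B\in\Delta(\A_j)$, let
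\[
d_j(A,B):=\sum_{n:\,i_n\ne j}2^{-n}\min\Bigl\{1,\ \sup_{\varepsilon,\mu,\nu}\bigl|V_{i_n}(t_n,\mu_A)-V_{i_n}(t_n,\mu_B)\bigr|\Bigr\},
\]
where $\mu_A:=(1-\varepsilon)\mu+\varepsilon\,A\otimes\nu$. The supremum is over $\varepsilon\in[0,1]$, $\mu\in\Delta(\A_{-i_n})$, and distributions $\nu$ of the actions of the agents other than $i_n$ and $j$.

This is a weakly continuous pseudometric, so $\Delta(\A_j)$ is compact under it. Write $A\sim B$ if $d_j(A,B)=0$. The relation is preserved by mixing with a third lottery, since that lottery can be absorbed into $\mu$. By density, \eqref{eq:env}, and nonredundancy,
\begin{equation}\label{eq:pure}
A\sim\delta_a\quad\Longrightarrow\quad A=\delta_a.
\end{equation}
Define $d_j'$ on $\Delta(\A_j')$ using the same sequence. It has the same properties.

\emph{Step 2: $f_j$ is a surjective isometry.}
Extend $f_j$ and $g_j$ to lotteries by integration. Since $f\mu_A=(1-\varepsilon)f\mu+\varepsilon\,f_jA\otimes f\nu$, the hypothesis gives $d_j'(f_jA,f_jB)\ge d_j(A,B)$. Similarly, $g_j$ does not decrease distances.

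We recall the argument of \citet{FH}. Let $\chi$ be a self-map of a compact pseudometric space that does not decrease distances. Given $x$, $y$, and $\varepsilon>0$, two terms of the sequence $(\chi^nx,\chi^ny)$ are within $\varepsilon$ in both coordinates. So $d(x,\chi^mx)\le\varepsilon$ and $d(y,\chi^my)\le\varepsilon$ for some $m\ge1$, and
\[
d(\chi x,\chi y)\le d(\chi^mx,\chi^my)\le d(x,y)+2\varepsilon.
\]
Hence $\chi$ is an isometry with dense and compact image.

Apply this to $g_jf_j$ and $f_jg_j$. It follows that $f_j$ and $g_j$ are isometries, and are surjective up to $\sim$.

\emph{Step 3: $f_j$ is deterministic.}
Fix $a\in\A_j$, and suppose $f_j(a)=\gamma x_1+(1-\gamma)x_2$ for lotteries $x_1,x_2$ and $0<\gamma<1$. Choose $A_k$ with $f_jA_k\sim x_k$. Then $f_j(\gamma A_1+(1-\gamma)A_2)\sim f_j(a)$, so $\gamma A_1+(1-\gamma)A_2\sim\delta_a$. By \eqref{eq:pure}, $A_1=\delta_a$, and hence $x_1\sim f_j(a)$.

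In particular, conditioning $f_j(a)$ on a ball around a point $a'$ of its support gives an equivalent lottery. Shrinking the ball yields $\delta_{a'}\sim f_j(a)$. By \eqref{eq:pure} for $X'$, $f_j(a)=\delta_{a'}$.

The same holds for $g_j$, which defines $\alpha_j$ and $\beta_j$. On pure actions, $d_j$ and $d_j'$ are continuous metrics on compact spaces, so they induce the given topologies. By the argument in Step~2, the isometries $\alpha_j\beta_j$ and $\beta_j\alpha_j$ are onto. Thus $\alpha_j$ and $\beta_j$ are homeomorphisms.
\end{proof}

\emph{Necessity.}
Theorem~\ref{th:nec} gives reductions in both directions with the same normalized payoffs. Let $\phi$ be the translation from $X$ to $X'$. Select a type $t_j(a_j)$ with $(t_j(a_j),a_j)\in R_j$, universally measurably, and put $f_j(a_j):=\phi_j(t_j(a_j),a_j)$. Define $g_j$ from the other translation in the same way. Best responses always exist, so (R1) and (R2) give the hypothesis of Lemma~\ref{lem:rigid} with $\mathcal S_i=\T_i$. We obtain homeomorphisms $\alpha_j$ and $\beta_j$.

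If we change the selected type at a single action, the lemma again gives a bijection. It agrees with $\alpha_j$ at all other actions, and hence at that one too. So $\phi_j(t_j,a_j)=\delta_{\alpha_j(a_j)}$ for every rationalizable plan.

Call a profile of continuous maps between action spaces \emph{faithful} if, for every type and belief, it carries best responses to best responses, preserves the highest normalized payoff, and does not decrease the lowest. By (R1) and (R2), $\alpha$ is faithful, and by symmetry so is $\beta$. Faithfulness is preserved under composition and uniform limits.

The iterates of the isometry $\chi:=\beta\alpha$ of $\A$ have a uniformly convergent subsequence by the Arzel\`a--Ascoli theorem. Taking differences of exponents gives $n_k\ge1$ such that $\chi^{n_k}$ tends uniformly to the identity. Then $\chi^{n_k-1}\beta=\chi^{n_k}\alpha^{-1}$ tends uniformly to $\alpha^{-1}$, which is therefore faithful. Faithfulness of both $\alpha$ and $\alpha^{-1}$ gives $(i)$ and $(ii)$.

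\medskip
\emph{Sufficiency.}
Under $(i)$ and $(ii)$, both $\alpha$ and $\alpha^{-1}$ are Borel translations satisfying (R1) and (R2). The two analogy sets from the proof of Theorem~\ref{th:suff} share a normalization. Their union is therefore valid, and it transfers understanding in both directions.

\medskip
\emph{The payoff identity.}
If $a_i$ is the unique best response to $\mu$, then by $(i)$, $\alpha_i(a_i)$ is the unique best response to $\alpha_\#\mu$. Apply \eqref{eq:env} in both mechanisms, with $\nu=\delta_{a_{-i}}$ and its image under $\alpha$. By $(ii)$ the left-hand sides agree, so $u_i'(t_i,\alpha(a))=u_i(t_i,a)$. This is \eqref{eq:FT}, and it extends to limits of exposed actions by continuity. Finally, strategic analogy implies two-way transfer by Theorem~\ref{th:suff}. \qed

\subsection{Proof of Theorem \ref{th:prior}}

\emph{Step 1: typical types.}
Let $e_i(t):=(u_i(t,\cdot),u_i'(t,\cdot))$, a point of a Euclidean space. Call $t$ \emph{typical} if every neighborhood of $e_i(t)$ has an infinite preimage under $e_i$. The other types lie in the finite preimages of countably many rational balls, so there are only countably many of them.

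Nonempty open subsets of $\T_i$ are uncountable. Hence the typical types are dense, and so are their images under $\tau_i$. Nonredundancy and strictness are expressed by strict inequalities that are continuous in the types. In both mechanisms, they can therefore be witnessed by typical types.

\medskip
\emph{Step 2: translating finitely many plans.}
Let $\nu$ be a finitely supported distribution over profiles of plans. Let $Z_i$ be the set of plans of $i$ that occur, and let $\nu_z$ be the distribution of opposing plans given $z$. Call $\nu$ \emph{admissible} if every action occurs, at most one plan has an atypical type, and the action of each $z\in Z_i$ is the unique best response to $\nu_z$.

For admissible $\nu$, we claim that there are maps $\phi_i:Z_i\to\Delta(\A_i')$ with
\begin{align}
u_i'(t_i,\phi_i(z),\phi\nu_z)&=u_i(t_i,a_i,\nu_z)&&\text{for }z=(t_i,a_i)\in Z_i,\label{eq:anchor}\\
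V_i'(t,\phi\mu)&=V_i(t,\mu)&&\text{for typical $t$ and }\mu\in\Delta(Z_{-i}).\label{eq:test}
\end{align}
These are closed conditions on a compact set of maps. It therefore suffices to satisfy \eqref{eq:anchor} together with finitely many instances $(i,t,\mu)$ of \eqref{eq:test}, which we call tests.

Fix $\varepsilon>0$. Represent each plan and each test by its own payoff type, all distinct, whose image under $e_i$ is within $\varepsilon$ of that of the original type. A plan with an atypical type is represented by that type. Define a finite prior as follows. With probability $1-\varepsilon$, draw plans from $\nu$ and use their representatives. With probability $\varepsilon$, choose a test $(i,t,\mu)$ uniformly, give $i$ its representative, and give the others the representatives of plans drawn from $\mu$.

Let each plan's representative play that plan's action, and let each test's representative play a best response. By strictness, this is an equilibrium of $X$ for small $\varepsilon$. By Lemma~\ref{lem:pay}, some equilibrium of $X'$ has the same normalized payoffs. Let $\phi^\varepsilon$ record its lotteries for the representatives of plans.

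The representative of a test holds exactly the belief $\mu$. The representative of a plan $z$ holds the belief $\nu_z$, up to an error that vanishes with $\varepsilon$. So any limit point of $\phi^\varepsilon$ as $\varepsilon\to0$ satisfies \eqref{eq:anchor} and the tests.

\medskip
\emph{Step 3: the translation is a bijection.}
Averaging strict equilibria with typical types gives an admissible distribution, in either mechanism. Given any admissible $\nu$ for $X$, choose one plan in $Z_j$ for each action $a_j$, and let $f_j(a_j)$ be its translation. Obtain $g_j$ in the same way from an admissible distribution for $X'$. By \eqref{eq:test} and Lemma~\ref{lem:rigid}, each $f_j$ is a bijection $\alpha_j$. As in the proof of Theorem~\ref{th:two}, changing the plan chosen for one action cannot change this bijection. So $\phi_j(t_j,a_j)=\delta_{\alpha_j(a_j)}$ on $Z_j$.

Suppose $z=(t_i,a_i)\in Z_i$ has a typical type, and the action distribution $m_z$ under $\nu_z$ has full support. Consider the affine function
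\[
m\mapsto u_i'(t_i,\alpha_i(a_i),\alpha_\#m)-u_i(t_i,a_i,m)
\]
on $\Delta(\A_{-i})$. It is zero at $m_z$ by \eqref{eq:anchor}. It is nonpositive near $m_z$ by \eqref{eq:test}, because $a_i$ remains optimal there. Hence it vanishes identically. That is, \eqref{eq:FT} holds at the plan $z$, for every $a_{-i}$.

\medskip
\emph{Step 4: part $(i)$.}
Let $G$ be the set of profiles of bijections that satisfy \eqref{eq:FT} at every plan with a typical type and an exposed action. For each of the finitely many profiles outside $G$, choose such a plan at which it fails.

Start from the average of strict equilibria in Step~3. Add the chosen plans one at a time, each with small probability and paired with a distribution over existing opposing plans to which its action is the unique best response. Then mix in a small weight on the uniform distribution over $\prod_iZ_i$. The result is an admissible $\nu$ in which all types are typical and every $m_z$ has full support. By Step~3, its bijections satisfy \eqref{eq:FT} at all the chosen plans, so they lie in $G$. Any $\alpha\in G$ satisfies $(i)$.

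\medskip
\emph{Step 5: part $(ii)$.}
Suppose every action of $X$ is exposed for every type, and fix $\alpha\in G$. For any $\tilde\alpha\in G$, we have
\begin{equation}\label{eq:same}
U_i^{X'}[t,\tilde\alpha(a)]=U_i^{X'}[t,\alpha(a)]\qquad\text{for all }a.
\end{equation}
This holds for typical $t$ by the definition of $G$, and hence for all $t$ by continuity.

Let $z=(t_i,a_i)$ have an atypical type, and let $a_i$ be its unique best response to $m$. Add $z$ to the distribution of Step~4 with small probability, paired with opposing plans whose action distribution is $m$. The result is admissible, and by Step~3 its bijections $\tilde\alpha$ again lie in $G$. Then \eqref{eq:anchor} and \eqref{eq:same} give $u_i'(t_i,\alpha_i(a_i),\alpha_\#m)=u_i(t_i,a_i,m)$. Such $m$ form a nonempty open subset of $\Delta(\A_{-i})$, so \eqref{eq:FT} holds at $z$. \qed

\subsection{Proof of Proposition \ref{prop:auctions}}

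Strategic analogy implies two-way transfer by Theorem~\ref{th:suff}. By Propositions~3 and~4 of FT, each of the four families $\{k\mathrm{PA}(r):r\ge0\}$ and $\{k\mathrm{EC}(c):c>0\}$, $k=1,2$, consists of pairwise analogous auctions. By Theorem~\ref{th:nec}, it remains to rule out a reduction in one direction for each pair of distinct families. The three cases below cover all six pairs.

Let $r$ and $c$ be the reserve and entry cost of $X$, at least one of which is zero. Since $\tau$ is bijective, we may describe plans by their values in $X$. An \emph{abstainer} has value $-1$ and abstains. Bidders $3,\dots,N$ are abstainers in every conjecture below.

When $X$ is a first-price auction, let $z(x)$, for $x\ge0$, be the plan with value $r+c+2x+1$ and bid $r+x$. Let $\mu_x$ be the belief that the rival uses $z(y)$ with $y$ uniform on $(0,x)$. The plan $z(0)$ is optimal against an abstainer. For $x>0$, the plan $z(x)$ is optimal against $\mu_x$: the bid $r+y$ with $y\le x$ earns $(c+2x+1-y)y/x-c$, which increases to $x+1$, and higher bids earn less. These plans and beliefs form a pure equilibrium on a type space, so all the plans are rationalizable.

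\medskip
\emph{Case 1: $X$ is first-price and $X'$ is second-price.}
Give bidder 1 a large value $s$ in $X$. In $X'$, either abstaining or bidding her value there is always optimal. So two of $\phi\mu_1,\phi\mu_2,\phi\mu_3$, say those with indices $x<y$, share a best response. Her best payoff in $X'$ at their midpoint is then the average of her best payoffs at the two.

In $X$, for large $s$, the best responses to $\mu_x$, $\mu_y$, and their midpoint are $r+x$, $r+y$, and $r+y$. Each wins for sure, so the best payoff at the midpoint is strictly below the average. This contradicts (R1) and (R2).

\medskip
\emph{Case 2: $X=2\mathrm{EC}(c)$ and $X'=2\mathrm{PA}(r')$.}
In $X'$ every type has a dominant action, so her best payoff is affine in her belief. In $X$, a truthful bid with value $3c$ is optimal against an abstainer, and hence is rationalizable. A bidder with value $2c$ has best payoff $c$ against an abstainer, $0$ against this plan, and $0$ against their midpoint. This again contradicts (R1) and (R2).

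\medskip
\emph{Case 3: $X=1\mathrm{PA}(r)$ and $X'=1\mathrm{EC}(c')$.}
Let $\mu$ be the conjecture of bidder 2 under which bidder 1 uses $z(x)$, where $x$ has distribution function $(1+\sqrt x)/2$ on $[0,1]$. For each $t\in\mathbb R$, bidder 2 has a plan $z^t$ that is optimal against $\mu$, has value $t$ in $X'$, and does not bid $r$. To see this, put $s=\tau_2(t)$. If $s\le r$, she abstains. Otherwise $(s-r-x)(1+\sqrt x)/2$ attains its maximum over $[0,1]$ at some $x>0$, and she bids $r+x$.

The lottery $\phi_2(z^t)$ is a best response to the fixed distribution $\phi\mu$. Payments are nonnegative, and a fixed high bid wins with probability close to one. So the winning probability of $\phi_2(z^t)$ tends to one as $t\to\infty$. Since $\mu$ has an atom at $z(0)$, the probability that $\phi_1(z(0))$ wins against $\phi_2(z^t)$ tends to zero.

Let $\kappa$ and $\lambda$ be the normalization of the type of bidder 1 in $z(0)$. Her best payoff against $z(2)$ in $X$ is zero. Her best payoff against its translation is thus $\lambda$, and $\lambda\ge0$ because she can abstain. Against the translated abstainer, $\phi_1(z(0))$ earns $\kappa+\lambda>0$, so it enters with some probability $p>0$. The limit superior of its payoff against $\phi_2(z^t)$ is therefore at most $-c'p<0$.

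However, $z^t$ does not bid $r$, so $z(0)$ remains optimal in $X$ when a small weight on $z^t$ is mixed with the abstainer. Applying (R1) with and without this weight shows that $\phi_1(z(0))$ has the same normalized payoff against $\phi_2(z^t)$ as $z(0)$ has against $z^t$. That payoff is nonnegative, so her payoff in $X'$ is at least $\lambda\ge0$ for every $t$. This is a contradiction. \qed

\begin{thebibliography}{99}

\bibitem[Bergemann and Morris(2005)]{BM}
Bergemann, D. and S. Morris (2005). Robust mechanism design. \emph{Econometrica} 73, 1771--1813.

\bibitem[Brandenburger and Dekel(1987)]{BD87}
Brandenburger, A. and E. Dekel (1987). Rationalizability and correlated equilibria. \emph{Econometrica} 55, 1391--1402.

\bibitem[Brandenburger and Dekel(1993)]{BD93}
Brandenburger, A. and E. Dekel (1993). Hierarchies of beliefs and common knowledge. \emph{Journal of Economic Theory} 59, 189--198.

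\bibitem[Feffer and Tokarski(2026)]{FT}
Feffer, J. and F. Tokarski (2026). Strategically analogous mechanisms. arXiv:2605.12802.

\bibitem[Freudenthal and Hurewicz(1936)]{FH}
Freudenthal, H. and W. Hurewicz (1936). Dehnungen, Verk\"urzungen, Isometrien. \emph{Fundamenta Mathematicae} 26, 120--122.

\bibitem[Gossner(2000)]{Gossner}
Gossner, O. (2000). Comparison of information structures. \emph{Games and Economic Behavior} 30, 44--63.

\bibitem[Heifetz and Samet(1998)]{HS}
Heifetz, A. and D. Samet (1998). Topology-free typology of beliefs. \emph{Journal of Economic Theory} 82, 324--341.

\bibitem[Kechris(1995)]{Kechris}
Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. Springer.

\bibitem[Mertens and Zamir(1985)]{MZ}
Mertens, J.-F. and S. Zamir (1985). Formulation of Bayesian analysis for games with incomplete information. \emph{International Journal of Game Theory} 14, 1--29.

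\bibitem[Morris and Ui(2004)]{MU}
Morris, S. and T. Ui (2004). Best response equivalence. \emph{Games and Economic Behavior} 49, 260--287.

\bibitem[Moulin and Vial(1978)]{MV}
Moulin, H. and J.-P. Vial (1978). Strategically zero-sum games: The class of games whose completely mixed equilibria cannot be improved upon. \emph{International Journal of Game Theory} 7, 201--221.

\bibitem[Myerson(1981)]{Myerson}
Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.

\bibitem[Tewolde and Conitzer(2024)]{TC}
Tewolde, E. and V. Conitzer (2024). Game transformations that preserve Nash equilibria or best-response sets. \emph{Proceedings of the Thirty-Third International Joint Conference on Artificial Intelligence}. arXiv:2111.00076.

\end{thebibliography}

\end{document}
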